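\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\rk}{rk}
\renewcommand{\phi}{\varphi}

\title{Finite obstructions and a counterexample to\\ the asymmetric random Rado conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aigner-Horev and Person conjectured that $n^{-1/m(A_1,A_2)}$ is the threshold for the property that every $r$-colouring of the random set $[n]_p$ contains, for some $i$, a solution of $A_ix=0$ in colour $i$. This is the arithmetic counterpart of the Kohayakawa--Kreuter conjecture, which is now a theorem. We show that the arithmetic conjecture is false. For every $r\ge2$ it fails by a polynomial factor, even for translation-invariant systems.

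Our approach carries the obstruction framework of Nenadov, Person, \v Skori\'c and Steger over to the integers, and the counterexample is an explicit finite obstruction. The framework also gives the correct threshold, in terms of obstructions of bounded size, for a class of pairs which includes the counterexample. Finally, we use it to prove the conjecture whenever $m(A_1)=m(A_2)$ or $m(A_1,A_2)\le2$.
\end{abstract}

\section{Introduction and Results}

An integer matrix $A$ is \emph{partition regular} if every finite colouring of $\N$ contains a monochromatic solution of $Ax=0$. Rado~\cite{Rado} characterised these matrices, thereby unifying the theorems of Schur and van der Waerden. Very sparse sets of integers can have the same property. For a fixed number of colours, R\"odl and Ruci\'nski~\cite{RR} and Friedgut, R\"odl and Schacht~\cite{FRS} determined how sparse a random set with this property can be.

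In the asymmetric problem each colour has its own forbidden structure. For graphs the threshold was predicted by Kohayakawa and Kreuter~\cite{KK}, and Mousset, Nenadov and Samotij~\cite{MNS} proved the upper bound. The lower bound was reduced to a deterministic question by Bowtell, Hancock and Hyde~\cite{BHH} and by Kuperwasser, Samotij and Wigderson~\cite{KSW}, and this question was answered by Christoph, Martinsson, Steiner and Wigderson~\cite{CMSW}. For the integers, Aigner-Horev and Person~\cite{AP} proved the analogous upper bound and conjectured that it is always tight.

Here we disprove their conjecture. We start from the principle of Nenadov, Person, \v Skori\'c and Steger~\cite{NPSS} that a lower bound in a random Ramsey problem is decided by whether there is a finite \emph{obstruction}, a structure which has the Ramsey property and is sparse enough to appear at the given probability. We first develop this principle for pairs of linear systems. We then show that obstructions do exist, and identify large classes of systems for which they do not.

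\subsection{Definitions and Notations}

Let $A$ be an integer matrix with $k$ columns and let $S$ be a subset of a rational vector space. An \emph{$A$-solution} in $S$ is a tuple $x$ of $k$ pairwise distinct elements of $S$ with $Ax=0$. We often identify it with the set of its entries. We write
\[ S\to(A_1,\dots,A_r) \]
if every $r$-colouring of $S$ contains an $A_i$-solution in colour $i$ for some $i$. For $r=2$ the first colour is red and the second is blue. The set $[n]_p$ contains each element of $[n]$ independently with probability $p$, and w.h.p.\ means with probability $1-o(1)$.

A \emph{Rado matrix} is a non-zero partition regular matrix $A$ of full row rank such that $\N$ contains an $A$-solution. It is \emph{translation-invariant} if its columns sum to zero. For $W\subseteq[k]$ let
\[ d_A(W):=|W|-\rk A+\rk A_{\overline W}, \]
where $A_{\overline W}$ consists of the columns outside $W$. This is the dimension of the projection of $\ker A$ to the coordinates in $W$. We put $d_A:=d_A([k])$. Every Rado matrix satisfies
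\begin{equation}\label{eq:simple}
d_A(W)=|W|\qquad\text{whenever }|W|\le2.
\end{equation}
Indeed, otherwise $x_i=\lambda x_j$ holds on $\ker A$ for some $0<\lambda\ne1$, and colouring $x$ by the parity of $\lfloor\log_\lambda x\rfloor$ contradicts partition regularity. In particular $k\ge3$. For Rado matrices $A$ and $B$ set
\[
m(A):=\max_{|W|\ge2}\frac{|W|-1}{d_A(W)-1},\qquad
m(A,B):=\max_{|W|\ge2}\frac{|W|}{d_A(W)-1+1/m(B)}.
\]
Note that $m(A)>1$. The matrix $A$ is \emph{strictly balanced} if the first maximum is attained only by $W=[k]$. We call the pair $(A,B)$ \emph{reduced} if $m(A)\ge m(B)$, the matrix $B$ is strictly balanced, and the second maximum is attained only by $W=[k]$.

A \emph{configuration} is a finite set $X$ of rational vectors which some linear functional maps injectively into $\N$. Any such image is a \emph{copy} of $X$. The \emph{density} of $X$ is
\[ \mu(X):=\max_{\emptyset\ne Y\subseteq X}\frac{|Y|}{\rk Y}. \]
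An \emph{obstruction} for $(A,B)$ is a configuration $X$ with $X\to(A,B)$ and $\mu(X)\le m(A,B)$.

\subsection{Results -- old and new}

\subsubsection{The conjecture of Aigner-Horev and Person}

If the same Rado matrix $A$ is used in every colour, then the threshold is $n^{-1/m(A)}$, see~\cite{RR,FRS,HT}. The following generalisation was proposed in 2019.

\begin{conjecture}[\cite{AP}]\label{conj}
Let $r\ge2$ and let $A_1,\dots,A_r$ be Rado matrices with $m(A_1)\ge\dots\ge m(A_r)$. Then there are constants $c,C>0$ such that
\[
\lim_{n\to\infty}\Pr\bigl[[n]_p\to(A_1,\dots,A_r)\bigr]=
\begin{cases}
1,&\text{if }p\ge Cn^{-1/m(A_1,A_2)},\\
0,&\text{if }p\le cn^{-1/m(A_1,A_2)}.
\end{cases}
\]
\end{conjecture}

\begin{theorem}[\cite{AP}]\label{thm:AP}
The $1$-statement of Conjecture~\ref{conj} holds.
\end{theorem}

Our main result is that the $0$-statement is false, and that even its exponent is wrong.

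\begin{theorem}\label{thm:counter}
Let $r\ge2$, let $q$ be a sufficiently large prime and let $B$ be the matrix of the equation
\[ x_1+\dots+x_q=x_{q+1}+\dots+x_{2q}. \]
Then there are a translation-invariant Rado matrix $A$ and $\varepsilon>0$ such that $m(A)>m(B)$, the pair $(A,B)$ is reduced, and
\[
\lim_{n\to\infty}\Pr\bigl[[n]_p\to(A,\underbrace{B,\dots,B}_{r-1})\bigr]=1
\qquad\text{if }p\ge n^{-1/m(A,B)-\varepsilon}.
\]
\end{theorem}

\subsubsection{The correct threshold}

The next theorem says what replaces Conjecture~\ref{conj} for pairs such as those in Theorem~\ref{thm:counter}. It also applies when $B$ describes arithmetic progressions, as then $d_B=2$.

\begin{theorem}\label{thm:threshold}
Let $(A,B)$ be a reduced pair with $m(A)>m(B)$, and suppose that $B$ has one row or that $d_B=2$. Then there is a constant $L$ with the following properties.
\begin{enumerate}[(i)]
\item If no obstruction for $(A,B)$ has at most $L$ elements, then Conjecture~\ref{conj} holds for $(A,B)$.
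\item Otherwise, let $\mu$ be the least density of an obstruction with at most $L$ elements. Then
\[
\lim_{n\to\infty}\Pr\bigl[[n]_p\to(A,B)\bigr]=
\begin{cases}
1,&\text{if }p\gg n^{-1/\mu},\\
0,&\text{if }p\ll n^{-1/\mu}.
\end{cases}
\]
\end{enumerate}
\end{theorem}

\subsubsection{Systems for which the conjecture holds}

The previously known cases are due to Hancock and Treglown and to Zohar.

\begin{theorem}[\cite{HT,Zohar}]\label{thm:known}
Conjecture~\ref{conj} holds if $A_1$ and $A_2$ both have one row, if they are both strictly balanced and have the same numbers of rows and columns, or if they both describe arithmetic progressions.
\end{theorem}

We extend the first two of these cases.

\begin{theorem}\label{thm:positive}
Conjecture~\ref{conj} holds in each of the following cases:
\begin{enumerate}[(i)]
\item $m(A_1)=m(A_2)$,
\item $m(A_1,A_2)\le2$,
\item $(A_1,A_2)$ is reduced and $k/d_{A_1}>\lceil m(A_1,A_2)\rceil-1$, where $A_1$ has $k$ columns.
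\end{enumerate}
\end{theorem}

Part (ii) applies whenever $A_1$ has one row, because then $m(A_1,A_2)\le m(A_1)\le2$.

\subsection{Outline of the proofs and organisation of the paper}

As in~\cite{NPSS}, which builds on~\cite{NS}, we remove the part of $[n]_p$ that is easy to colour and explore the rest by a sequence of regular and degenerate steps. This shows that the rest falls into blocks of bounded size. Our regular steps attach flowers, as is usual in asymmetric problems~\cite{KK,MSSS,HT}, and we enumerate them using the monotonicity of their roots, as in~\cite{KSW}. The number of vertices of a graph is replaced by the dimension of a solution space. For a single matrix, an exploration governed by this dimension was recently combined with Edmonds' partition theorem by Lou, Wang, Wu and Yan~\cite{LWWY}. We use Edmonds' theorem in a similar way in the proof of Theorem~\ref{thm:positive}.

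The counterexample exploits a difference between graphs and linear systems. A graph has at most quadratically many edges in terms of its number of vertices, whereas a system can have arbitrarily many variables in terms of its dimension. We build a configuration $X$ which is barely larger than one $A$-solution and has no greater density than the conjecture allows. Still, $X$ contains so many $A$-solutions that any set meeting all of them is large enough to contain a $B$-solution.

Section~\ref{sec:framework} contains the framework, and Section~\ref{sec:applications} contains the proofs of Theorems~\ref{thm:counter}, \ref{thm:threshold} and~\ref{thm:positive}. To verify the counterexample, the reader needs only Lemmas~\ref{lem:reduce}, \ref{lem:copies} and~\ref{lem:FW} and Section~\ref{sec:counter}.

\section{A framework for linear systems}\label{sec:framework}

\subsection{Outline of the method}

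Fix a reduced pair $(A,B)$, where $A$ has $k$ columns and $B$ has $\ell$ columns. A \emph{solution} is an $A$-solution or a $B$-solution. Put
\[ \alpha:=1/m(A,B),\qquad \beta:=1/m(B),\qquad R:=[n]_p. \]
By Lemma~\ref{lem:reduce} below, $0<\alpha\le\beta<1$, and $\alpha=\beta$ if and only if $m(A)=m(B)$. Let $1/\delta$ be the denominator of $\alpha$, let $M:=3k\ell/\delta$, and let $K$ be the largest $\ell_1$-norm of a row of $A$ or $B$.

\begin{definition}[Potential]
A \emph{relation} on a finite set $Y\subseteq\N$ is a vector $\lambda\in\Q^Y$ with $\sum_{y\in Y}\lambda_yy=0$. It is \emph{short} if it is integral and $\|\lambda\|_1\le K$. Let $\Lambda(Y)$ be the span of the short relations on $Y$. The \emph{potential} of $Y$ is
\[ f(Y):=(1-\alpha)|Y|-\dim\Lambda(Y)\in\delta\Z. \]
\end{definition}

We extend vectors by zeros, so that $\Lambda(Y)\subseteq\Lambda(Y')$ for $Y\subseteq Y'$. The equations satisfied by a solution are short relations, which we call its \emph{rows}.

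\begin{definition}[Steps]
A \emph{flower} consists of a solution $b$ (the \emph{centre}), an element $z\in b$ (the \emph{root}) and at least two pairwise disjoint solutions (the \emph{petals}). Each petal meets $b$ in exactly one element, and this element is not $z$.

Let $Y\subsetneq Y'$ with $|Y'\setminus Y|\le M$. The step from $Y$ to $Y'$ is \emph{degenerate} if $f(Y')<f(Y)$. It is \emph{regular} if $f(Y')=f(Y)$, the set $Y'$ is the union of $Y$ and a flower which meets $Y$ exactly in its root, and $\Lambda(Y')$ is spanned by $\Lambda(Y)$ and the rows of the centre and the petals.
\end{definition}

\begin{definition}[Grow sequences]
Let $Y_0\subsetneq\dots\subsetneq Y_s$, where $Y_0$ is an $A$-solution and every step is degenerate, or regular with a specified flower. Order $Y_s$ by time of appearance, breaking ties by size. We call $(Y_0,\dots,Y_s)$ a \emph{grow sequence} if the roots of the successive regular steps are non-decreasing in this order. It is \emph{closed} if for every petal $a$ and every $v\in a$ there is a short relation on $Y_s$ whose support meets $a$ exactly in $v$.
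\end{definition}

The central statement of this section is the following.

\begin{theorem}\label{thm:main}
There are constants $c,L_0>0$ such that for $p\le cn^{-\alpha}$ w.h.p.\ every grow sequence in $R$ has fewer than $1/\delta$ degenerate steps, and every closed grow sequence in $R$ satisfies $|Y_s|\le L_0$.
\end{theorem}

For $\alpha<\beta$ we apply it through a decomposition of $R$. A \emph{cluster} is the union of a maximal connected family of $A$-solutions in $R$. It is \emph{trivial} if it has exactly $k$ elements.

\begin{definition}[Links]
A set $b$ of at most $\ell$ elements, all lying in clusters, is a \emph{link} if
\begin{itemize}
\item every element of $b$ lies in the support of a short relation on $b$, and
\item whenever a union of clusters $Y$ meets $b$ but does not contain it, adding to $Y$ all clusters that meet $b$ is a degenerate step, or a regular step whose centre is $b$ and whose petals are trivial clusters.
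\end{itemize}
\end{definition}

\begin{corollary}\label{cor:blocks}
Let $\alpha<\beta$ and $p\le cn^{-\alpha}$. Then w.h.p.\ every cluster has at most $k/\delta$ elements, and $R$ can be partitioned into a set $R_0$ and \emph{blocks} with the following properties. Every block is a union of clusters and has at most $L_0$ elements, and $R_0$ has a red/blue colouring such that
\begin{enumerate}[(a)]
\item every cluster in $R_0$ is trivial and has exactly one blue element, and all other elements of $R_0$ are red;
\item however the blocks are coloured, every blue link is contained in a block.
\end{enumerate}
\end{corollary}

A $B$-solution need not be a link, because some of its equations may already follow from relations inside the clusters. The next lemma provides the links that we need.

\begin{lemma}\label{lem:links}
Let $\alpha<\beta$ and suppose that every cluster has at most $k/\delta$ elements. A set $b$ whose elements lie in clusters is a link in each of the following cases.
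\begin{enumerate}[(a)]
\item $b$ is a $B$-solution, and for no cluster $C$ does $b\cap C$ support a non-zero vector of $\Lambda(C)$.
\item $b$ is a $B$-solution and $d_B=2$.
\item $B=(c_1,\dots,c_\ell)$ and $b=\{x_i:i\in I\}$, where $x$ is a $B$-solution and $I$ is a minimal non-empty set with $\sum_{i\in I}c_ix_i=0$.
\end{enumerate}
\end{lemma}

\subsection{Some useful facts}

\begin{lemma}\label{lem:reduce}
Let $A_1,A_2$ be Rado matrices with $m(A_1)\ge m(A_2)$. Then $m(A_2)\le m(A_1,A_2)\le m(A_1)$, and the first inequality is strict if $m(A_1)>m(A_2)$. Moreover, there is a reduced pair $(A_1',A_2')$ with $m(A_2')=m(A_2)$ and $m(A_1',A_2')=m(A_1,A_2)$ such that $\ker A_i'$ is a coordinate projection of $\ker A_i$. In particular, every $A_i$-solution contains an $A_i'$-solution.
\end{lemma}

\begin{proof}
The fraction $|W|/(d_{A_1}(W)-1+1/m(A_2))$ is a mediant of $(|W|-1)/(d_{A_1}(W)-1)$ and $m(A_2)$. It lies between these numbers, strictly so if they differ, which gives the inequalities. Now project the kernels to inclusion-minimal sets attaining $m(A_1,A_2)$ and $m(A_2)$, respectively. The first of these sets satisfies $(|W|-1)/(d_{A_1}(W)-1)\ge m(A_2)>1$. Hence both projections are proper subspaces, so they are kernels of Rado matrices, and $m(A_1')\ge m(A_2')$. The pair is reduced by minimality.
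\end{proof}

For our reduced pair and non-empty $W$, the definitions give
\begin{equation}\label{eq:balanced}
d_A(W)-\alpha|W|\ge1-\beta\qquad\text{and}\qquad d_B(W)-\beta|W|\ge1-\beta.
\end{equation}
The first inequality is tight exactly when $W=[k]$, or $|W|=1$ and $\alpha=\beta$. The second is tight exactly when $|W|\in\{1,\ell\}$. In particular, $\rk B=(1-\beta)(\ell-1)$, and every $A$-solution $a$ satisfies $f(a)\le1-\beta$, with equality only if its rows span $\Lambda(a)$. Neither matrix has a zero column, since omitting it from the set of all columns would violate~\eqref{eq:balanced}.

\begin{lemma}\label{lem:add}
Let $a$ be an $A$-solution which meets $Y$ and is not contained in $Y$. Then $f(Y\cup a)\le f(Y)$. If equality holds, then $\alpha=\beta$, $|a\cap Y|=1$, and $\Lambda(Y\cup a)$ is spanned by $\Lambda(Y)$ and the rows of $a$. If $\alpha=\beta$, the same is true for $B$-solutions.
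\end{lemma}

\begin{proof}
Let $W$ be the set of positions of $a\cap Y$. Modulo $\Lambda(Y)$, the rows of $a$ have rank at least $\rk A_{\overline W}$. Therefore
\[
f(Y\cup a)-f(Y)\le(1-\alpha)(k-|W|)-\rk A_{\overline W}=(d_A-\alpha k)-(d_A(W)-\alpha|W|),
\]
and the assertions follow from~\eqref{eq:balanced}. The argument for $B$ is identical.
\end{proof}

The next lemma is standard, cf.~\cite{RSZ}.

\begin{lemma}\label{lem:copies}
Let $X$ be a configuration. Then w.h.p.\ $[n]_p$ contains a copy of $X$ if $p\gg n^{-1/\mu(X)}$, and w.h.p.\ it contains none if $p\ll n^{-1/\mu(X)}$.
\end{lemma}

\begin{proof}
We may assume that $X\subseteq\Z^d$ has rank $d$. The functionals which are positive on $X$ form a non-empty open cone, and those which are not injective on $X$ lie in finitely many hyperplanes. So $\Theta(n^d)$ functionals map $X$ injectively into $[n]$. They have at most $n^{\rk Y}$ restrictions to a given $Y\subseteq X$, and each restriction has at most $n^{d-\rk Y}$ extensions. Markov's inequality, applied to a densest $Y$, gives the second assertion. The number $\xi$ of these functionals that map $X$ into $[n]_p$ satisfies
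\[
\frac{\operatorname{Var}\xi}{(\EE\xi)^2}=O\Bigl(\sum_{\emptyset\ne Y\subseteq X}n^{-\rk Y}p^{-|Y|}\Bigr),
\]
so Chebyshev's inequality gives the first.
\end{proof}

For a finite set $Z\subseteq\N$, let $X(Z)$ consist of the images of the unit vectors $e_z$ in $\Q^Z/\Lambda(Z)$. The functional $e_z\mapsto z$ shows that $X(Z)$ is a configuration and that $Z$ is a copy of it. As rows are short, the solutions in $Z$ correspond exactly to those in $X(Z)$. Up to linear isomorphism, sets $Z$ of bounded size give only finitely many configurations $X(Z)$.

We also use two classical theorems.

\begin{lemma}[Edmonds~\cite{Edmonds}]\label{lem:Edmonds}
Every configuration $X$ can be partitioned into $\lceil\mu(X)\rceil$ linearly independent sets.
\end{lemma}

\begin{lemma}[Frankl and Wilson~\cite{FW}]\label{lem:FW}
Let $q$ be a prime. If no two members of a family of $(2q-1)$-subsets of $[4q]$ meet in exactly $q-1$ elements, then the family has at most $\binom{4q}{q-1}$ members.
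\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}}

We begin by deducing the corollary from the theorem.

\begin{proof}[Proof of Corollary~\ref{cor:blocks}]
Assume that the conclusion of Theorem~\ref{thm:main} holds. A cluster can be built from one $A$-solution by repeatedly adding an $A$-solution which meets the current set and is not contained in it. By Lemma~\ref{lem:add} all these steps are degenerate. So there are fewer than $1/\delta$ of them, and the cluster has at most $k/\delta$ elements.

Let $R^*$ be the union of all clusters, and colour $R\setminus R^*$ red. Repeat the following for as long as possible. If there are a trivial cluster $a\subseteq R^*$ and an element $v\in a$ such that no link $b\subseteq R^*$ satisfies $b\cap a=\{v\}$, then colour $v$ blue, colour the rest of $a$ red and remove $a$ from $R^*$. At the end put $R_0:=R\setminus R^*$. The blocks are the components of the hypergraph formed by the clusters and links contained in $R^*$.

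Property (a) is clear. Suppose that a blue link $b$ meets $R_0$, and let $a$ be the first removed cluster that it meets. When $a$ was removed we had $b\subseteq R^*$, and $b\cap a$ consists of the blue element of $a$. This contradicts the removal rule, so (b) holds.

It remains to show that every block is the last set of a closed grow sequence. Start by building one of its clusters as above. While the current set $Y$ is not the whole block, take the earliest $z\in Y$ which lies in a link $b\subseteq R^*$ with $b\not\subseteq Y$, and add the clusters that meet $b$. The chosen elements $z$ are non-decreasing, and in a regular step $z$ is the root. Hence we obtain a grow sequence. Every petal $a$ is a trivial cluster that was not removed. So for every $v\in a$ some link in the block meets $a$ exactly in $v$, and the sequence is closed.
\end{proof}

The probabilistic part of Theorem~\ref{thm:main} is the following claim, which we prove afterwards.

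\begin{claim}\label{cl:potential}
There is $c>0$ such that for $p\le cn^{-\alpha}$ w.h.p.\ every grow sequence in $R$ satisfies $f(Y_s)\ge0$.
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Claim~\ref{cl:potential} we may assume that every grow sequence satisfies
\[ 1>f(Y_0)\ge\dots\ge f(Y_s)\ge0. \]
A degenerate step lowers $f$ by at least $\delta$, so there are fewer than $1/\delta$ such steps. Each of them increases $\dim\Lambda$ by at most $M$, and $\dim\Lambda(Y_0)\le M$. Thus $\Lambda(Y_s)$ is spanned by the rows of the flowers and at most $M/\delta$ further short relations. Mark the elements in the supports of these further relations. At most $D:=KM/\delta$ elements are marked.

Suppose that the sequence is closed and has $g>D$ regular steps. There are at least $2g$ petals, and they are pairwise disjoint. Hence some petal $a$ contains neither a root nor a marked element. Let $w$ be the element in which $a$ meets the centre of its flower, and let $v\in a\setminus\{w\}$. By~\eqref{eq:simple} there is $\phi\in\Q^a$ which is orthogonal to the rows of $a$ and has $\phi(w)=0\ne\phi(v)$. Extend $\phi$ by zeros.

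All other flowers are disjoint from $a$: the earlier ones because the elements of $a$ were new, and the later ones because $a$ contains no root. Therefore $\phi$ is orthogonal to our spanning set of $\Lambda(Y_s)$. However, it is not orthogonal to a short relation whose support meets $a$ exactly in $v$. This contradiction shows that $s<D+1/\delta$, so we may take $L_0:=M(D+1/\delta)$.
\end{proof}

\subsubsection{Proof of Claim~\ref{cl:potential}}

Suppose that some grow sequence ends with negative potential. Cut it at the first index $s$ at which $f(Y_s)<0$ or $s=\lceil\log_2n\rceil$. The shortened sequence has at most $1/\delta$ degenerate steps. List the elements of $Y_s$ in order as $y=(y_1,\dots,y_v)$, and note that $s+1\le v\le M(s+1)$.

For $i=0,\dots,s$ choose short relations which form a basis of $\Lambda(Y_i)$ modulo $\Lambda(Y_{i-1})$, where $\Lambda(Y_{-1})=0$. In a regular step choose them among the rows of the flower. If more than $M+1$ relations are needed, keep only $M+1$ of them. This can happen only in the last step, since the potential then drops by more than $1$. We obtain an integer matrix $Q$ with $v$ columns and, say, $\rho$ independent rows such that $Qy=0$. Put
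\[ e(Q):=(1-\alpha)v-\rho\in\delta\Z. \]
If no relation was discarded, then $e(Q)=f(Y_s)$. Otherwise $e(Q)\le f(Y_{s-1})+M-(M+1)<0$. Consequently, either $e(Q)\le-\delta$, or $s=\lceil\log_2n\rceil$ and $e(Q)\le1-\beta$.

We now count the possible matrices for a given $s$. There are at most $(2M)^{s+1}$ choices for the sizes and types of the steps. The positions of the roots are non-decreasing, so there are at most $2^{v+s}\le2^{(M+1)(s+1)}$ choices for them. On $j$ coordinates there are at most $(2j+1)^K$ integer vectors of $\ell_1$-norm at most $K$. The relations of a regular step use only its root and its new elements, that is, at most $M+1$ known coordinates. Altogether the number of matrices is at most
\[
(2M)^{s+1}\,2^{(M+1)(s+1)}\,(2M+3)^{K(M+1)s}\,\bigl(2M(s+1)+1\bigr)^{K(M+1)(1/\delta+1)}\le\Gamma^{s+1}
\]
for some constant $\Gamma=\Gamma(A,B)\ge1$.

Set $c:=1/(2\Gamma)$. For a fixed $Q$, the expected number of $y\in R^v$ with distinct entries and $Qy=0$ is at most $n^{v-\rho}p^v\le c^{s+1}n^{e(Q)}$. So the claim fails with probability at most
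\[
\sum_{s\ge0}2^{-s-1}n^{-\delta}+2^{-\log_2n}\,n^{1-\beta}=n^{-\delta}+n^{-\beta},
\]
which tends to zero. \qed

\subsection{Proof of Lemma~\ref{lem:links}}

The first condition for a link holds because $B$ has no zero column. Let $Y$ be a union of clusters which meets $b$ but does not contain it. Let $C_1,\dots,C_j$ be the other clusters meeting $b$, so $1\le j\le\ell-1$, and let $Y':=Y\cup C_1\cup\dots\cup C_j$. Then $|Y'\setminus Y|\le M$. We call $Y,C_1,\dots,C_j$ the \emph{parts}, and put
\[
\Lambda_0:=\Lambda(Y)\oplus\Lambda(C_1)\oplus\dots\oplus\Lambda(C_j),\qquad
\gamma:=\dim\Lambda(Y')-\dim\Lambda_0.
\]
By Lemma~\ref{lem:add} we have $f(C_i)\le1-\beta$, with equality only if $C_i$ is a single $A$-solution whose rows span $\Lambda(C_i)$. Hence
\begin{equation}\label{eq:link}
f(Y')-f(Y)=\sum_{i=1}^jf(C_i)-\gamma\le(1-\beta)j-\gamma.
\end{equation}

Suppose first that $j=\ell-1$. Then $b$ is a $B$-solution with one element in each part. No relation has a support of size one, so the rows of $b$ are independent modulo $\Lambda_0$, and $\gamma\ge\rk B=(1-\beta)j$. If the step is not degenerate, then equality holds here and in~\eqref{eq:link}. In that case the step is regular with centre $b$ and petals $C_1,\dots,C_j$.

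Now let $j<\ell-1$. We show that $\gamma>(1-\beta)j$, so that the step is degenerate.

In case (a), let $W$ be the set of positions of $b\cap Y$. A combination of rows of $b$ which lies in $\Lambda_0$ vanishes outside $Y$ by assumption. Together with~\eqref{eq:balanced} this gives
\[
\gamma\ge\rk B_{\overline W}=d_B(W)-|W|+\rk B\ge(1-\beta)(\ell-|W|)\ge(1-\beta)j.
\]
The second inequality is strict if $|W|\ge2$, and the third is strict if $|W|=1$.

In case (b), take the vector $(y)_{y\in Y'}$ and multiply it by an arbitrary scalar on each part. The resulting vectors form a $(j+1)$-dimensional subspace of $\Lambda_0^\perp$. Some part contains two elements of $b$, and by~\eqref{eq:simple} two coordinates determine a vector of $\ker B$. So one of our vectors is orthogonal to the rows of $b$ only if all its scalars are equal. Hence $\gamma\ge j$.

In case (c), the minimality of $I$ implies that the restriction to $Y$ of the short relation $\sum_{i\in I}c_ix_i=0$ is not a relation. So this short relation is not in $\Lambda_0$, and $\gamma\ge1>j/(\ell-1)=(1-\beta)j$. \qed

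\section{Applications}\label{sec:applications}

\subsection{A counterexample}\label{sec:counter}

Theorem~\ref{thm:counter} follows from a deterministic statement.

\begin{lemma}\label{lem:obstruction}
Let $r$, $q$ and $B$ be as in Theorem~\ref{thm:counter}. There are a translation-invariant Rado matrix $A$ with $m(A)>m(B)$ and a configuration $X$ such that $X\to(A,B,\dots,B)$ for $r$ colours and $\mu(X)<m(A,B)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Take $A$ and $X$ from Lemma~\ref{lem:obstruction}. The matrix $B$ is strictly balanced. Replacing $A$ by the projection from Lemma~\ref{lem:reduce} therefore makes $(A,B)$ reduced, and it preserves all assertions of Lemma~\ref{lem:obstruction}. Choose $0<\varepsilon<1/\mu(X)-1/m(A,B)$. By Lemma~\ref{lem:copies}, w.h.p.\ $[n]_p$ contains a copy of $X$. This copy is an injective linear image of $X$, so it inherits the Ramsey property.
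\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:obstruction}}

Asymptotic notation in this proof refers to $q\to\infty$ with $r$ fixed. Set
\[
w:=\lceil3\log_2q\rceil,\quad b:=2^w,\quad t:=8rw,\quad u:=2tw,\quad
s:=\Bigl\lceil\frac{q}{2w}\Bigr\rceil,\quad N:=wb^{s+1}.
\]
Then
\begin{equation}\label{eq:parameters}
u=O(\log^2q),\qquad st\ge4rq,\qquad\log_2N=q/2+O(\log q).
\end{equation}
Write $\one_S\in\{0,1\}^u$ for the characteristic vector of $S\subseteq[u]$, and define
\[
X:=\bigl\{(\one_S,y):S\subseteq[u],\ |S|=w,\ 0\le y<N\bigr\}\subseteq\Z^{u+1}.
\]
The functional $(\one_S,y)\mapsto y+N\sum_{i\in S}2^i$ shows that $X$ is a configuration. By digit $j$ of an integer $y\ge0$ we mean $\lfloor y/b^j\rfloor\bmod b$. Let $P$ be the set of all $(\one_S,y)\in X$ such that
\begin{enumerate}[(P1)]
\item $S\not\subseteq[tw]$,
\item $y\ge wb^s$, and
\item none of the digits $0,\dots,s-1$ of $y$ is zero.
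\end{enumerate}
Condition (P1) excludes a proportion $\binom{tw}{w}/\binom{2tw}{w}\le1/b$ of $X$, condition (P2) excludes a proportion $1/b$, and (P3) excludes at most $s/b$. As $b\ge q^3$ and $s+2\le q$, we get
\begin{equation}\label{eq:P}
k:=|P|\ge(1-q^{-2})|X|.
\end{equation}

Let $A$ be an integer matrix whose columns are indexed by $P$ and whose rows form a basis of the linear dependencies among the vectors of $P$. Its kernel consists of the restrictions to $P$ of linear functionals, so $d_A=\rk P\le u+1<k$. Since $P$ is a configuration, there is an $A$-solution in $\N$. The sum of the first $u$ coordinates is the non-zero constant $w$ on $P$, so $A$ is translation-invariant and hence partition regular. Thus $A$ is a Rado matrix. The image of $P$ under any invertible linear map is an $A$-solution.

We need three properties of $X$.

\begin{claim}\label{cl:density}
$\mu(X)\le|X|/(u+1)$.
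\end{claim}

\begin{proof}
The set $\mathcal S$ of all $\one_S$ with $|S|=w$ spans $\Q^u$. Fix a basis contained in $\mathcal S$ and permute the coordinates uniformly at random. A given set $\mathcal T\subseteq\mathcal S$ contains on average $u|\mathcal T|/|\mathcal S|$ vectors of the permuted basis. Hence $|\mathcal T|\le|\mathcal S|\rk(\mathcal T)/u$.

Let $\emptyset\ne Y\subseteq X$, let $\mathcal T$ be its projection to the first $u$ coordinates, and put $\rho:=\rk\mathcal T\le u$. If the projection is injective on $Y$, then $|Y|\le|X|/N\le|X|/(u+1)$. Otherwise the span of $Y$ contains the last unit vector, so $\rk Y=\rho+1$ and
\[
|Y|\le N|\mathcal T|\le\frac{\rho}{u}|X|\le\frac{\rho+1}{u+1}|X|.\qedhere
\]
\end{proof}

\begin{claim}\label{cl:B}
Any $4q$ elements of $X$ contain a $B$-solution.
\end{claim}

\begin{proof}
Classify the $(2q-1)$-subsets of the given elements by their sums. By~\eqref{eq:parameters} the number of classes is at most
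\[ (2q)^{u+1}N=2^{q/2+O(\log^3q)}<(3/2)^q. \]
On the other hand,
\[
\binom{4q}{2q-1}\Big/\binom{4q}{q-1}=\prod_{i=0}^{q-1}\frac{2q+2+i}{q+i}\ge(3/2)^q.
\]
So some class has more than $\binom{4q}{q-1}$ members. By Lemma~\ref{lem:FW} it contains sets $U$ and $V$ with $|U\cap V|=q-1$. Then $U\setminus V$ and $V\setminus U$ are disjoint $q$-sets with the same sum.
\end{proof}

The third property is the heart of the construction. The set $X\setminus P$ is very sparse, but every small set can be moved into it. For translations, sets of this kind are known as universal sets, see~\cite{ABS}. Here we use shears, which allow each digit to take care of $t$ points at once.

\begin{claim}\label{cl:A}
If $F\subseteq X$ and $|F|\le st$, then $X\setminus F$ contains an $A$-solution.
\end{claim}

\begin{proof}
Call a sequence of $t$ points $(\one_{S_1},y_1),\dots,(\one_{S_t},y_t)$ a \emph{staircase} if every $S_i$ contains an element $v_i\notin S_1\cup\dots\cup S_{i-1}$. Remove disjoint staircases $F_0,F_1,\dots$ from $F$ for as long as possible. There are at most $s$ of them. The sets $S$ of the remaining points cover at most $tw$ elements of $[u]$, since otherwise we could greedily find another staircase. Choose a permutation $\pi$ of $[u]$ such that $\pi([tw])$ contains all these elements.

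For $c\in\Z^u$ write $c(S):=\sum_{i\in S}c_i$. We construct $c=\sum_{j=0}^{s-1}b^jc^{(j)}$, with $c^{(j)}\in\{0,\dots,b-1\}^u$, such that
\begin{equation}\label{eq:digit}
\text{digit $j$ of $y+c(S)$ is zero for every $(\one_S,y)\in F_j$.}
\end{equation}
Suppose that $c^{(0)},\dots,c^{(j-1)}$ have been chosen. Regardless of later choices, digit $j$ of $y+c(S)$ is congruent modulo $b$ to
\[
\Bigl\lfloor b^{-j}\Bigl(y+\sum_{i<j}b^ic^{(i)}(S)\Bigr)\Bigr\rfloor+c^{(j)}(S).
\]
So we have to prescribe the residues of $c^{(j)}(S_1),\dots,c^{(j)}(S_t)$ for the sets of the staircase $F_j$. Let $c^{(j)}$ vanish outside $\{v_1,\dots,v_t\}$, and choose its coordinates $v_1,\dots,v_t$ in this order. Coordinate $v_i$ can give $c^{(j)}(S_i)$ any residue, and it does not affect $S_1,\dots,S_{i-1}$. This gives~\eqref{eq:digit}. If there is no staircase $F_j$, we put $c^{(j)}:=0$.

Consider the invertible linear map $g$ of $\Q^{u+1}$ given by
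\[ g(\one_S,y)=\bigl(\one_{\pi(S)},\,y-c(\pi(S))\bigr). \]
Let $(\one_S,y)\in P$ and let $(\one_T,y')$ be its image. Since $0\le c(T)<wb^s$, condition (P2) shows that the image lies in $X$. It does not lie in a staircase $F_j$, for then digit $j$ of $y=y'+c(T)$ would be zero, contrary to (P3). It is not one of the remaining points of $F$ either, for then $T\subseteq\pi([tw])$, contrary to (P1). Thus $g(P)$ is an $A$-solution in $X\setminus F$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:obstruction}]
Consider an $r$-colouring of $X$ with no $B$-solution in any of the colours $2,\dots,r$. By Claim~\ref{cl:B}, fewer than $4rq\le st$ elements have one of these colours. By Claim~\ref{cl:A} there is an $A$-solution in colour $1$. Hence $X\to(A,B,\dots,B)$.

We have $m(B)=(2q-1)/(2q-2)<2<(k-1)/u\le m(A)$. Taking $W=[k]$ in the definition of $m(A,B)$ and using~\eqref{eq:P}, we obtain
\[
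m(A,B)\ge\frac{k}{d_A-1+1/m(B)}\ge\frac{(1-q^{-2})|X|}{u+1-\frac1{2q-1}}>\frac{|X|}{u+1}.
\]
The last inequality is equivalent to $(2q-1)(u+1)<q^2$, which holds by~\eqref{eq:parameters}. Claim~\ref{cl:density} now gives $\mu(X)<m(A,B)$.
\end{proof}

\subsection{The correct threshold}

We return to the notation of Section~\ref{sec:framework}. The next lemma says that below the conjectured threshold the Ramsey property always has a witness of bounded size.

\begin{lemma}\label{lem:local}
Let $(A,B)$ be as in Theorem~\ref{thm:threshold}. There is a constant $L$ such that for $p\le cn^{-\alpha}$ the following holds w.h.p. If $R\to(A,B)$, then $Z\to(A,B)$ for some $Z\subseteq R$ with $|Z|\le L$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
The $1$-statements follow from Theorem~\ref{thm:AP} and Lemma~\ref{lem:copies}. Let $\mathcal X$ be the finite family of configurations $X(Z)$ with $Z\subseteq\N$, $|Z|\le L$ and $Z\to(A,B)$. In case (i), every member of $\mathcal X$ has density greater than $m(A,B)$, so for $p\le cn^{-\alpha}$ w.h.p.\ none of them has a copy in $R$. In case (ii), every member has density at least $\mu$, and the same conclusion holds for $p\ll n^{-1/\mu}\le n^{-\alpha}$. In both cases Lemma~\ref{lem:local} gives the $0$-statement.
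\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Take the blocks and the colouring of $R_0$ from Corollary~\ref{cor:blocks}. However we colour the blocks, all blue elements lie in clusters and every red $A$-solution lies in a block. Call a colouring \emph{good} if it has no red $A$-solution and no blue $B$-solution.

Suppose that $d_B=2$. By Lemma~\ref{lem:links}(b), every blue $B$-solution is a link, and so lies in a block. Thus good colourings of the blocks combine to a good colouring of $R$, and we can take $L:=L_0$.

Now suppose that $B$ has one row. Two blocks have the same \emph{type} if some bijection between them identifies their short relations. The number of types is bounded by a constant $T$. Identify every block with a fixed representative of its type. Let $Z$ be the union of $\ell2^{L_0}$ blocks of each type, or of all blocks of that type if there are fewer. Then $|Z|\le L:=T\ell2^{L_0}L_0$.

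We show that a good colouring of $Z$ extends to a good colouring of $R$. If a type has a block outside $Z$, then some $\ell$ blocks of this type in $Z$ are coloured identically. Give this colouring to all blocks of the type outside $Z$. This creates no red $A$-solution.

Suppose that there is a blue $B$-solution. Its equation splits into minimal vanishing subsums. By Lemma~\ref{lem:links}(c) each of them is a blue link, and so lies in a block. Hence the solution is covered by at most $\ell$ blocks, and its subsum over each of them is a short relation. Replace those of the blocks that lie outside $Z$ by distinct blocks in $Z$ which have the same type and colouring and which the solution does not meet. This yields a blue $B$-solution in $Z$, a contradiction.
\end{proof}

\subsection{Systems without obstructions}

For the case of equal densities we need a replacement for Corollary~\ref{cor:blocks}.

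\begin{lemma}\label{lem:equal}
Let $(A,B)$ be reduced with $\alpha=\beta$, and let $p\le cn^{-\alpha}$. Then the following holds w.h.p. If $R\to(A,B)$, then $Z\to(A,B)$ for some $Z\subseteq R$ with $|Z|\le L_0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
By Theorem~\ref{thm:AP} only the $0$-statement is needed, and we use only the first two colours. By Lemma~\ref{lem:reduce} we may assume that $(A,B):=(A_1,A_2)$ is reduced. Put $m:=m(A,B)$ and $h:=\lceil m\rceil\ge2$, and let $p\le cn^{-\alpha}$.

By Lemma~\ref{lem:copies}, w.h.p.\ every $Z\subseteq R$ with $|Z|\le L_0$ satisfies $\mu(X(Z))\le m$. By Lemma~\ref{lem:Edmonds}, such a set $Z$ can be partitioned into $h$ \emph{classes}, none of which supports a non-zero vector of $\Lambda(Z)$. An $A$-solution in $X(Z)$ has rank at most $d_A$, so it has at most $d_A$ elements in each class. Therefore a union of fewer than $k/d_A$ classes contains no $A$-solution. Likewise, a union of fewer than $\ell/d_B$ classes contains no $B$-solution.

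Suppose first that $\alpha<\beta$, so that we are in case (ii) or (iii). As $k>d_A$, we have $h-1<k/d_A$ in both cases. Apply Corollary~\ref{cor:blocks}, and in each block colour one class blue and the others red. There is no red $A$-solution. The blue elements of a cluster $C$ support no non-zero vector of $\Lambda(C)$. By Lemma~\ref{lem:links}(a), a blue $B$-solution would thus be a link. It would then lie in a single class of a single block, which is impossible.

Now suppose that $\alpha=\beta$. Then both matrices are strictly balanced, and
\[ k=1+m(d_A-1),\qquad\ell=1+m(d_B-1). \]
If $d_A=d_B$, then Theorem~\ref{thm:known} applies. Otherwise we may assume by symmetry that $d_A>d_B\ge2$, which gives $k/d_A>\ell/d_B>1$. By Lemma~\ref{lem:equal} it suffices to colour every $Z\subseteq R$ with $|Z|\le L_0$.

If $h=2$, we colour one class red and one blue. If $h=3$, then $m>2$, so $\ell\ge2d_B$ and $k/d_A>2$. We colour two classes red and one blue. If $h\ge4$, then
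\[
\frac{k}{d_A}\ge\frac{2m+1}{3}>\frac{2h-1}{3}\ge\Bigl\lceil\frac h2\Bigr\rceil
\qquad\text{and}\qquad
\frac{\ell}{d_B}\ge\frac{m+1}{2}>\frac h2,
\]
so we colour $\lceil h/2\rceil$ classes red and the rest blue.
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:equal}}

Suppose that $R\to(A,B)$. Let $\mathcal H$ be a minimal family of solutions in $R$ such that, under every colouring, $\mathcal H$ contains a red $A$-solution or a blue $B$-solution. It is connected and contains an $A$-solution. Moreover, as observed in~\cite{RR,HT}, for all $b\in\mathcal H$ and $v\in b$ there is $a\in\mathcal H$ with $a\cap b=\{v\}$. To see this, take a colouring in which $b$ is the only offending member and change the colour of $v$.

Let $Z$ be the union of $\mathcal H$. We construct a grow sequence which ends in $Z$ and whose petals belong to $\mathcal H$. Such a sequence is closed by the property above, so Theorem~\ref{thm:main} then completes the proof.

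Start with an $A$-solution in $\mathcal H$. Given the current set $Y\ne Z$, take the earliest $z\in Y$ which lies in some $b\in\mathcal H$ with $b\not\subseteq Y$. The elements chosen in this way are non-decreasing. If $f(Y\cup b)<f(Y)$, we add $b$ in a degenerate step. Otherwise, by Lemma~\ref{lem:add}, $b\cap Y=\{z\}$ and $\Lambda(Y\cup b)$ is spanned by $\Lambda(Y)$ and the rows of $b$. Choose distinct $w_1,w_2\in b\setminus\{z\}$ and $a_1,a_2\in\mathcal H$ with $a_i\cap b=\{w_i\}$, and pass to
\[ Y':=Y\cup b\cup a_1\cup a_2. \]
By Lemma~\ref{lem:add} we have $f(Y')\le f(Y\cup b\cup a_i)\le f(Y)$ for $i=1,2$. Assume that the step is not degenerate, so that equality holds throughout. We show that it is regular.

First, $a_i\not\subseteq Y\cup b$. Indeed, by~\eqref{eq:simple} there is $\phi\in\Q^b$ which is orthogonal to the rows of $b$ and has $\phi(z)=0\ne\phi(w_i)$. Extended by zeros, it is orthogonal to $\Lambda(Y\cup b)$, but not to a row of $a_i$ that involves $w_i$. Lemma~\ref{lem:add} now shows that $a_i$ meets $Y\cup b$ only in $w_i$, and that $\Lambda(Y\cup b\cup a_1)$ is spanned by $\Lambda(Y)$ and the rows of $b$ and $a_1$.

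Second, $a_2\not\subseteq Y\cup b\cup a_1$. This time choose $\phi\in\Q^b$ orthogonal to the rows of $b$ with $\phi(w_1)=0\ne\phi(w_2)$. Extend it by $\phi(y):=y\phi(z)/z$ on $Y$ and by zeros elsewhere. The result is orthogonal to $\Lambda(Y\cup b\cup a_1)$, but not to a row of $a_2$ that involves $w_2$.

A final application of Lemma~\ref{lem:add} shows that $a_1$ and $a_2$ are disjoint, and that $\Lambda(Y')$ is spanned by $\Lambda(Y)$ and the rows of $b$, $a_1$ and $a_2$. Hence the step is regular with root $z$. \qed

\medskip

Our results do not determine the threshold for every pair of Rado matrices. In particular, we do not know whether the absence of obstructions implies the conjectured $0$-statement for arbitrary $B$. We also do not know whether an obstruction can exist when $B$ is Schur's equation or describes arithmetic progressions.

\end{document}
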